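\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{{I\!I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\GG}{G}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{The semi-flat $\GG_2$-Laplacian flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

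\begin{abstract}
We prove long-time existence and convergence results, with no smallness assumption, for the $\GG_2$-Laplacian flow of semi-flat coassociative $T^4$-fibrations over $\R^3$ and over bounded domains. This flow had been identified with spacelike mean curvature flow. We show that it is instead a mean curvature flow with variable speed, coupled to a fast diffusion equation for the volume of the fibres. We solve the coupled system in $\R^{3,m}$ for every $m$, using a maximum principle which is borderline in dimension three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bryant's $\GG_2$-Laplacian flow \cite{Bryant} is designed to deform a closed $\GG_2$-structure into a torsion-free one. Its short-time theory is well developed \cite{LotayWei}, but global results for large initial data are scarce. Huang--Wang--Yao \cite{HWY} and Fine--He--Yao \cite{FHY} proved convergence for families of cohomogeneity one. Picard--Suan \cite{PS} did so for structures built from K\"ahler metrics, where the flow becomes a scalar equation. Fine--Yao \cite{FineYao} showed that the hypersymplectic flow continues while the torsion is bounded.

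A natural next case is that of semi-flat coassociative $T^4$-fibrations. These have cohomogeneity three, and are a model for the coassociative fibrations of \cite{Donaldson}. The torsion-free ones correspond to maximal spacelike submanifolds of $\R^{3,3}$, by Baraglia \cite{Baraglia}. Lambert and Lotay \cite{LL} developed a global theory of spacelike mean curvature flow (MCF) in $\R^{n,m}$. They stated that the semi-flat Laplacian flow is MCF in $\R^{3,3}$, and deduced long-time existence over $\R^3$ and over bounded domains.

That identification is not correct, because the Laplacian flow does not preserve the volume of the fibres (see Remark \ref{rem:notMCF}). The results of \cite{LL} on MCF itself are unaffected, but they do not apply to the Laplacian flow. The fibre volume is a further unknown. It sets the speed of the submanifold and is in turn driven by its curvature, so the mean curvature bound on which \cite{LL} relies is lost.

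In this article we find the true system and prove global existence for it. The main new point is that the \emph{ratio} of the gradient function to the new unknown obeys a maximum principle. We also show that these ratios supply enough subsolutions to give full regularity.

\subsection{Main results}
Let $X$ be a family of spacelike immersions of a 3-dimensional domain into $\R^{3,m}$, with mean curvature $H$, and write $\|H\|^2=-\ip HH\geq0$. Let $w$ be a positive function. We study the \emph{weighted flow}
\begin{equation}\label{eq:flow}
w^2\frac{dX}{dt}=H,\qquad w^2\frac{dw}{dt}=\Delta w-\frac13\|H\|^2w .
\end{equation}
For the graph of $u:\Omega\times[0,T)\to\R^m$, where $\Omega\subset\R^3$, this becomes
\begin{equation}\label{eq:graph}
w^2\partial_tu=g^{ij}D_{ij}u,\qquad w^2\partial_tw=g^{ij}D_{ij}w-\frac13\|H\|^2w .
\end{equation}
Here $g=I-Du^TDu$ is the induced metric, and spacelike means that $g>0$. We write $v=(\det g)^{-1/2}\geq 1$ for the gradient function and set $U=(Du,w)$.

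\subsubsection*{Entire graphs}
The following example already differs from MCF.

\begin{example}\label{ex:hyp}
In $\R^{3,1}$, the hyperbolic spaces $\ip XX=-e^{6t}$ with $w=e^{-3t}$ solve \eqref{eq:flow} for all $t\in\R$. They expand exponentially, and $w$ tends to zero.
\end{example}

Our first theorem gives a condition which rules out such degeneration.

\begin{theorem}\label{thm:entire}
Let $u_0$ be smooth and spacelike on $\R^3$, and let $w_0$ be smooth. Suppose that for some $\Lambda\geq1$
\[v_0\leq\Lambda w_0\quad\text{and}\quad w_0\leq\Lambda e^{\Lambda|x|}.\]
Then \eqref{eq:graph} has a smooth solution on $\R^3\times[0,\infty)$ starting at $(u_0,w_0)$, and it satisfies $v\leq\Lambda w$. If $w_0\leq\Lambda$, then also $w\leq\Lambda$ and
\begin{equation}\label{eq:decay}
|D^kU|\leq C(k,m,\Lambda)\,t^{-k/2}\quad\text{for all }k\geq1 .
\end{equation}
If in addition $U(x,0)\to U_\infty$ as $|x|\to\infty$, then $U(\cdot,t)\to U_\infty$ uniformly as $t\to\infty$.
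\end{theorem}

No bound on the initial curvature is needed. The graph may also become lightlike at infinity: for instance, one may take the hyperboloid with $w_0=v_0$. The same estimates classify ancient solutions.

\begin{theorem}\label{thm:ancient}
If $v$, $w$ and $w^{-1}$ are bounded for a solution of \eqref{eq:graph} on $\R^3\times(-\infty,0]$, then the solution is a static plane with constant $w$.
\end{theorem}

\subsubsection*{Boundary conditions}
Let $\Omega$ be a bounded domain with smooth boundary. As in \cite{YangLi,LL}, we call $u_0$ \emph{acausal} if $|u_0(x)-u_0(x')|<|x-x'|$ for all distinct $x,x'\in\partial\Omega$.

\begin{theorem}\label{thm:Dirichlet}
Let $u_0$ be smooth and spacelike on $\overline\Omega$ and acausal, and let $w_0$ be smooth and positive on $\overline\Omega$. There is a solution of \eqref{eq:graph} on $\overline\Omega\times[0,\infty)$ starting at $(u_0,w_0)$, with $(u,w)=(u_0,w_0)$ on $\partial\Omega$. It is smooth for $t>0$, and $U$ is H\"older continuous up to $t=0$. As $t\to\infty$, $u$ converges smoothly to the unique maximal graph with these boundary values, and $w$ converges smoothly to a harmonic function on that graph.
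\end{theorem}

\subsection{Applications to $\GG_2$-Laplacian flow}
Let $Z=B\times T^4$, where $B$ is a simply connected 3-manifold and $T^4=\R^4/\mathbb Z^4$.

\begin{defn}
A closed $T^4$-invariant $\GG_2$-structure on $Z$ is \emph{semi-flat} if the orbits are coassociative and their orthogonal distribution is integrable.
\end{defn}

Identify the constant 2-forms on $T^4$ with $\R^{3,3}$ by $\alpha\wedge\beta=2\ip\alpha\beta\,dy$, where $dy$ is the standard volume form. In a suitable trivialisation, the semi-flat structures are
\begin{equation}\label{eq:phi}
\varphi=-w^3\vol_g+dX ,
\end{equation}
where $X:B\to\R^{3,3}$ is a spacelike immersion with induced metric $g$, and $w>0$. The fibres have volume $w^{-2}$. The structures considered in \cite{LL} are those with $w\equiv1$.

\begin{proposition}\label{prop:reduction}
Suppose that $(X,w)$ solves \eqref{eq:flow}, and let $Y=w^{-3}\nabla w$. Then
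\[\frac{d\varphi}{dt}=\Delta_\varphi\varphi+\cL_Y\varphi .\]
Moreover, \eqref{eq:phi} is torsion-free if and only if $H=0$ and $w$ is constant.
\end{proposition}

Thus \eqref{eq:flow} is the Laplacian flow $\partial_t\varphi=\Delta_\varphi\varphi$, up to diffeomorphisms of the base.

\begin{remark}\label{rem:notMCF}
If we set $w\equiv1$ and move $X$ by MCF, the calculation in Appendix \ref{app} gives $\partial_t\varphi-\Delta_\varphi\varphi=-\|H\|^2\vol_g$. Diffeomorphisms cannot remove this term. Indeed, over the base $T^3$ it changes the cohomology class of $\varphi$, which the Laplacian flow preserves.
\end{remark}

We say that $\varphi$ has \emph{bounded fibres} if the metrics on the fibres lie between two fixed positive multiples of the standard metric.

\begin{theorem}\label{thm:G2}
Let $\varphi_0$ be semi-flat on $Z=B\times T^4$.
\begin{enumerate}[(a)]
\item Suppose that $\varphi_0$ is complete and has bounded fibres. Then there is a complete semi-flat solution of the Laplacian flow which starts at $\varphi_0$, exists for all $t\geq0$, and satisfies $|\nabla^k\mathrm{Rm}|\leq C_kt^{-1-k/2}$ for all $k\geq0$.
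\item Every complete semi-flat ancient solution of the Laplacian flow with uniformly bounded fibres is flat.
\item Suppose that $\varphi_0$ is given by a graph over $B=\overline\Omega$ as in Theorem \ref{thm:Dirichlet}, and that the fibres over $\partial\Omega$ all have the same volume. Then there are semi-flat structures $\varphi_t$, $t\geq0$, and vector fields $\xi_t$ on $B$ such that
\[\partial_t\varphi=\Delta_\varphi\varphi+\cL_\xi\varphi .\]
The pull-back of $\varphi_t$ to $\partial Z$ is independent of $t$, and $\varphi_t$ converges smoothly to a torsion-free $\GG_2$-structure.
\end{enumerate}
\end{theorem}

Parts (a) and (c) replace the two $\GG_2$ statements in \cite[\S1.2]{LL}, but they do not recover them in full. Part (a) needs bounded fibres, and in (c) the field $\xi$ need not be tangent to the boundary. We also prove nothing when the horizontal distribution is not integrable. In that case its curvature enters the equation for $w$ as a source, and our upper bound on $w$ is lost.

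\subsubsection*{Adiabatic limits}
We allow every codimension because K3 fibres lead to $\R^{3,19}$ in the adiabatic theory of \cite{Donaldson}. Proposition \ref{prop:reduction} suggests that \eqref{eq:flow} with $m=19$ is the appropriate adiabatic flow. We make no claim here about the Laplacian flow on K3 fibrations themselves.

\subsection{Summary}
\begin{itemize}
\item Section \ref{s:prelim} fixes notation and recalls the linear theory that we use.
\item Section \ref{s:evol} proves the key evolution inequality.
\item Section \ref{s:local} derives local estimates from it, and proves Theorem \ref{thm:ancient}.
\item Sections \ref{s:entire} and \ref{s:Dirichlet} prove Theorems \ref{thm:entire} and \ref{thm:Dirichlet}.
\item Appendix \ref{app} proves Proposition \ref{prop:reduction} and Theorem \ref{thm:G2}.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Basic notation}
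Repeated indices are summed over $1,2,3$. We write $\II$ for the second fundamental form, $\II^\circ$ for its trace-free part, and $\|\cdot\|$ for the positive norm on the normal bundle. Along \eqref{eq:flow} we set
\[\cP=w^2\frac d{dt}-\Delta .\]
Then $\cP X=0$. The projected coordinates therefore satisfy $\cP x^i=0$ and $\ip{\nabla x^i}{\nabla x^j}=g^{ij}$. So for a function $f(x,t)$,
\[\cP f=w^2\partial_tf-g^{ij}D_{ij}f .\]
This gives \eqref{eq:graph}, in which
\begin{equation}\label{eq:H}
\|H\|^2=\big((I-DuDu^T)^{-1}h\big)\cdot h,\qquad h=g^{ij}D_{ij}u .
\end{equation}

Let $\cB$ be the set of $m\times3$ matrices of operator norm less than $1$. Then $U$ takes values in $\cB\times(0,\infty)$. It stays in a compact subset precisely when $v$, $w$ and $w^{-1}$ are bounded, and then $\cP$ is uniformly parabolic.

\subsection{Gradients}
For $a\in\cB$, let $\pi_a$ be the orthogonal projection onto the graph of $a$. Its determinant on the graph of $p\in\cB$ is
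\[v_a(p)=\frac{\det(I-a^Tp)}{\sqrt{\det(I-a^Ta)\det(I-p^Tp)}} .\]
We write $v_a$ for $v_a(Du)$, so that $v=v_0$ when $a=0$. Elsewhere, a subscript $0$ refers to initial data.

Define a map from normal vectors to tangent vectors by
\[L=(\pi_a|_{TM})^{-1}\circ\pi_a|_{NM}.\]
After an isometry we may take $a=0$. If $\lambda_i\in[0,1)$ are the singular values of $p$, then $v_a=\prod(1-\lambda_i^2)^{-1/2}$, and $L$ also has singular values $\lambda_i$. Hence
\begin{equation}\label{eq:L}
\|L\|^2\leq1-v_a^{-2},\qquad\text{and}\qquad v_a(p)\geq1\text{ with equality only if }p=a .
\end{equation}

\subsection{Linear estimates}
Let $Q_r=B_r\times(-r^2,0]$. Besides Schauder theory, we use three facts about a uniformly parabolic operator $\partial_t-a^{ij}D_{ij}$ with measurable coefficients. The constants depend only on the ellipticity, the domain and the bounds mentioned. H\"older norms are parabolic. See \cite{KS,Krylov} and \cite[Chapter VII]{Lieberman}.

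\begin{enumerate}[(L1)]
\item There is $\e>0$ such that every supersolution $f\geq0$ on $Q_1$ satisfies $\|f\|_{L^\e(Q^-)}\leq C\inf_{Q_{1/4}}f$, where $Q^-=B_{1/4}\times(-\frac12,-\frac14)$.
\item Let $f$ be a bounded subsolution on a smooth cylinder, whose values on the parabolic boundary are H\"older continuous near a point $z_0$ of that boundary. Then $f(z)\leq f(z_0)+C\operatorname{dist}(z,z_0)^\beta$ for some $\beta>0$.
\item Let $f$ and $\partial_tf-a^{ij}D_{ij}f$ be bounded on $\Omega\times(-1,T)$, and let $f$ vanish on $\partial\Omega$. Then $Df$ is H\"older continuous on $\partial\Omega\times[0,T)$, with a bound independent of $T$.
\end{enumerate}

\subsection{Short-time existence}
The system \eqref{eq:graph} is triangular, which makes the following argument possible.

\begin{lemma}\label{lem:short}
Suppose that the smooth initial data are periodic. Alternatively, suppose that they are given on $\overline\Omega$, with $g^{ij}D_{ij}u_0=0$ and $g^{ij}D_{ij}w_0=0$ on $\partial\Omega$, and impose Dirichlet conditions. Then \eqref{eq:graph} has a solution of class $C^{2+\alpha}$ for a short time, which is smooth for $t>0$. It continues as long as $U$ stays in a compact subset of $\cB\times(0,\infty)$ and has bounded H\"older norm.
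\end{lemma}

\begin{proof}
Let $U$ be a $C^\alpha$ map with the right initial value, and freeze it in the coefficients. Solve the first equation of \eqref{eq:graph} for $u\in C^{2+\alpha}$. The term \eqref{eq:H} is then in $C^\alpha$, so we may solve the second equation for $w\in C^{2+\alpha}$, treating $-\frac13\|H\|^2w$ as a given source.

By the Schauder estimates, $U\mapsto(Du,w)$ is locally Lipschitz from $C^\alpha$ to $C^{1+\alpha}$. Differences vanish at $t=0$, so for a short time the map is a contraction on a ball in $C^\alpha$. Applying the same two steps to a solution shows that a $C^{k+\alpha}$ bound on $U$ gives a $C^{k+1+\alpha}$ bound. This proves smoothness and the continuation statement.
\end{proof}

\section{Evolution equations}\label{s:evol}

\subsection{$C^0$ quantities}
Let $q=\nabla\log w$. From \eqref{eq:flow} we have, for any fixed $P\in\R^{3,m}$,
\begin{equation}\label{eq:C0}
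\cP\ip{X-P}{X-P}=-6,\qquad \cP w\leq0,\qquad\cP\log w=|q|^2-\tfrac13\|H\|^2 .
\end{equation}

\subsection{Gradient quantities}
Fix $a\in\cB$ and an orthonormal tangent frame $e_i$. Define
\[S_{ijk}=\ip{L\,\II_{ij}}{e_k},\qquad b_k=S_{iik},\qquad c_k=S_{kii}.\]
Note that $S$ is symmetric in its first two indices. For constant $w$, the next lemma is the calculation of Wang \cite{Wang} and Li--Salavessa \cite{LiSalavessa}.

\begin{lemma}\label{lem:v}
We have $\nabla\log v_a=c$ and
\[\cP\log v_a=-\|\II\|^2+S_{kij}S_{kji}-2\ip qb .\]
\end{lemma}

\begin{proof}
Write $v_a=\omega(e_1,e_2,e_3)$, where $\omega$ is the pull-back by $\pi_a$ of the volume form. Then $\omega$ is constant, and its value is unchanged if a normal vector $\nu$ is replaced by $L\nu$. Choose the frame to be parallel along geodesics from the given point. There $\overline\nabla_ke_i=\II_{ki}$, which gives $\nabla v_a=v_ac$. By the Codazzi equations,
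\[\overline\nabla_k\overline\nabla_ke_i=\nabla_i^\perp H-\ip{\II_{ki}}{\II_{kj}}e_j .\]
Therefore
\[v_a^{-1}\Delta v_a=\ip{L\nabla^\perp_iH}{e_i}+\|\II\|^2+|c|^2-S_{kij}S_{kji}.\]
The normal part of $de_i/dt$ is $\nabla_i^\perp(w^{-2}H)$, so
\[w^2\frac d{dt}\log v_a=\ip{L\nabla_i^\perp H}{e_i}-2\ip qb .\]
Subtracting $\Delta\log v_a=v_a^{-1}\Delta v_a-|c|^2$ gives the result.
\end{proof}

The last term in Lemma \ref{lem:v} has no sign, and the term $-\frac13\|H\|^2$ in \eqref{eq:C0} pushes $w$ towards zero. In the quotient $v_a/w$ these two difficulties cancel.

\begin{proposition}\label{prop:key}
The function $\Phi=\log(v_a/w)$ satisfies
\[\cP\Phi\leq-v_a^{-2}\|\II^\circ\|^2-\tfrac16|b+3c|^2+2\ip{b+c}{\nabla\Phi}-|\nabla\Phi|^2 .\]
In particular, $\cP\Phi\leq5v_a^2|\nabla\Phi|^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:v} and \eqref{eq:C0},
\begin{equation}\label{eq:Phi}
\cP\Phi=-\|\II^\circ\|^2+S_{kij}S_{kji}-2\ip qb-|q|^2,\qquad q=c-\nabla\Phi .
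\end{equation}
Let $R_{kij}=S_{kij}-S_{kji}$. For each $j$, the sum $\sum_iR_{iij}=b_j-c_j$ has only two terms which can be non-zero. Hence
\[|S|^2-S_{kij}S_{kji}=\tfrac12|R|^2\geq\sum_{i\neq j}(R_{iij})^2\geq\tfrac12|b-c|^2 .\]
Put $S^\circ_{ijk}=\ip{L\,\II^\circ_{ij}}{e_k}$. Then $|S|^2=|S^\circ|^2+\frac13|b|^2$, and \eqref{eq:L} gives $|S^\circ|^2\leq(1-v_a^{-2})\|\II^\circ\|^2$. The first inequality now follows from \eqref{eq:Phi} and the identity
\[\tfrac13|b|^2-\tfrac12|b-c|^2-2\ip bc-|c|^2=-\tfrac16|b+3c|^2 .\]

For the second, write $b+c=\frac23(b+3c)-(c-\frac13b)$. Since $c_k-\frac13b_k=S^\circ_{kii}$, we have $|c-\frac13b|\leq\sqrt3\|\II^\circ\|$. Young's inequality gives
\[2\ip{b+c}{\nabla\Phi}\leq\tfrac16|b+3c|^2+v_a^{-2}\|\II^\circ\|^2+\big(\tfrac83+3v_a^2\big)|\nabla\Phi|^2 ,\]
and we conclude using $v_a\geq1$.
\end{proof}

\begin{remark}
In dimension $n$, with $\frac1n$ in place of $\frac13$ in \eqref{eq:flow}, the same argument produces the quadratic form $|b|^2+2n(n-2)\ip bc+n^2|c|^2$. It is non-negative exactly when $n\leq3$.
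\end{remark}

\begin{cor}\label{cor:max}
If $k\geq5\sup v_a^2$, then $\cP(v_a/w)^k\leq0$. On a compact domain, $w$ and $v/w$ attain their maxima on the parabolic boundary.
\end{cor}

\begin{proof}
We have $\cP e^{k\Phi}=ke^{k\Phi}(\cP\Phi-k|\nabla\Phi|^2)\leq0$. Now apply the maximum principle to $e^{k\Phi}$ and to $w$.
\end{proof}

Since $v\geq1$, upper bounds for $w$ and $v/w$ confine $U$ to a compact subset of $\cB\times(0,\infty)$.

\section{Local estimates}\label{s:local}

For a system, uniform parabolicity does not by itself give H\"older estimates. We obtain them by varying the reference plane $a$. Throughout this section $\cK\subset\cB\times(0,\infty)$ is compact, and constants depend on $\cK$.

\begin{lemma}\label{lem:sep}
There are smooth functions $f_0,\dots,f_N$ on $\cB\times(0,\infty)$ and a constant $\kappa>0$ with the following properties.
\begin{enumerate}[(a)]
\item For every solution with values in $\cK$, we have $\cP f_j(U)\leq0$.
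\item For all $U,U'\in\cK$, we have $\max_j\big(f_j(U')-f_j(U)\big)\geq\kappa|U'-U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_a=\log v_a$. If $p\neq p'$, then $\psi_a(p')>\psi_a(p)$ for $a=p$, by \eqref{eq:L}. Also, for every $p$ and every direction $E\neq0$ there is an $a$ with $d\psi_a|_p(E)>0$. To see this, use an isometry to arrange $p=0$. Then $d\psi_a|_0(E)=-\tr(a^TE)$, and we take $a$ to be a small negative multiple of $E$.

We apply compactness, first to unit directions and then to pairs of points away from the diagonal. This gives $a_1,\dots,a_N$ and $\kappa'>0$ such that
\[\max_{j\geq1}\big(\psi_{a_j}(p')-\psi_{a_j}(p)\big)\geq\kappa'|p'-p|\]
on the projection of $\cK$ to $\cB$.

Set $\Phi_0=\log w$ and $\Phi_j=\psi_{a_j}-\log w$. Given $U=(p,w)$ and $U'=(p',w')$ in $\cK$, let $M=\max_{j\geq0}(\Phi_j(U')-\Phi_j(U))$ and $\ell=\log(w'/w)$. Then $M\geq\ell$ and $M\geq\kappa'|p'-p|-\ell$. Hence $M\geq|\ell|$ and $2M\geq\kappa'|p'-p|$. So the functions $f_j=e^{k\Phi_j}$ satisfy (b) for each $k\geq1$. They satisfy (a) for large $k$, by \eqref{eq:C0} and Corollary \ref{cor:max}.
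\end{proof}

We now use the oscillation argument of Caffarelli \cite{Caffarelli}, which is also familiar from the Evans--Krylov theorem.

\begin{proposition}\label{prop:local}
There is $\alpha>0$ such that every solution on $Q_R$ with values in $\cK$ satisfies
\[\osc_{Q_r}U\leq C(r/R)^\alpha\osc_{Q_R}U\quad(r\leq R),\qquad |D^kU|(0,0)\leq C_kR^{-k}.\]
\end{proposition}

\begin{proof}
The system is invariant under the scaling
\[(u,w)\mapsto\big(R^{-1}u(Rx,R^2t),\,w(Rx,R^2t)\big),\]
so we may assume $R=1$. Regard $f_j=f_j(U)$ as functions on $Q_1$, and set
\[M_j(r)=\sup_{Q_r}f_j,\qquad\sigma(r)=\sum_j\osc_{Q_r}f_j .\]
By Lemma \ref{lem:sep}(b), $\sigma(r)$ is comparable to $\osc_{Q_r}U$.

Each $M_j(1)-f_j$ is a non-negative supersolution. Its infimum over $Q_{1/4}$ is at most $\sigma(1)-\sigma(\frac14)$. Apply (L1), and sum the $\e$-th powers over $j$. We find a single point $z\in Q^-$ such that
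\[M_j(1)-f_j(z)\leq C\big(\sigma(1)-\sigma(\tfrac14)\big)\quad\text{for all }j .\]
By Lemma \ref{lem:sep}(b), every $z'\in Q_1$ then satisfies
\[\kappa|U(z')-U(z)|\leq\max_j\big(f_j(z')-f_j(z)\big)\leq C\big(\sigma(1)-\sigma(\tfrac14)\big).\]
Hence $\sigma(1)\leq C(\sigma(1)-\sigma(\frac14))$, that is, $\sigma(\frac14)\leq(1-C^{-1})\sigma(1)$. Iterating gives the first estimate.

The second estimate follows from interior Schauder theory, applied first to $u$ and then to $w$ as in Lemma \ref{lem:short}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ancient}]
Apply Proposition \ref{prop:local} at any point and let $R\to\infty$. This gives $DU=0$, and then \eqref{eq:graph} shows that the solution is static.
\end{proof}

The same subsolutions control $U$ near the parabolic boundary.

\begin{lemma}\label{lem:bdry}
Suppose that $U$ takes values in $\cK$ and is H\"older continuous along an open portion of the parabolic boundary. Then $U$ satisfies a H\"older estimate up to any compact part of that portion.
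\end{lemma}

\begin{proof}
Let $z_0$ be such a boundary point. By (L2), $f_j(z)-f_j(z_0)\leq C\operatorname{dist}(z,z_0)^\beta$ for all $j$. By Lemma \ref{lem:sep}(b), $|U(z)-U(z_0)|\leq C\operatorname{dist}(z,z_0)^\beta$. Now combine this with the first estimate of Proposition \ref{prop:local}, on cylinders whose size is comparable to their distance from the parabolic boundary.
\end{proof}

\section{Entire solutions}\label{s:entire}

\begin{proof}[Proof of Theorem \ref{thm:entire}]
\emph{Step 1: periodic approximations.} For $R>0$, choose a smooth periodic function $\chi:\R\to\R$ with $|\chi'|\leq1$ and $\chi(s)=s$ on $[-R,R]$. Put $\chi_R(x)=(\chi(x^1),\chi(x^2),\chi(x^3))$, and take the periodic initial data
\[(u_0\circ\chi_R,\ w_0\circ\chi_R).\]
Since $\|D\chi_R\|\leq1$, the gradient function of these data is at most $v_0\circ\chi_R$. Also $|\chi_R(x)|\leq|x|$. So both hypotheses hold with the same $\Lambda$.

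By Corollary \ref{cor:max}, the periodic solution $(u_R,w_R)$ given by Lemma \ref{lem:short} satisfies $v_R\leq\Lambda w_R$ and $w_R\leq\sup w_R(\cdot,0)$. Proposition \ref{prop:local} and Lemma \ref{lem:short} then show that it exists for all time.

\medskip\noindent
\emph{Step 2: estimates independent of $R$.} The eigenvalues of $g^{-1}$ are at least $1$ and have product $v^2$. Therefore
\[w_R^{-2}g^{ij}\leq\Lambda^2\delta^{ij}.\]
It follows that $\Lambda\exp(Kt+\Lambda\sqrt{1+|x|^2})$ is a supersolution of $\cP$ for some $K=K(\Lambda)$. It lies above $w_R$ initially, and $w_R$ is a bounded subsolution, so it lies above $w_R$ for all time.

Thus, on each compact subset of $\R^3\times[0,\infty)$, the maps $U_R$ take values in a compact set independent of $R$. Proposition \ref{prop:local} and Lemma \ref{lem:bdry} give local H\"older estimates up to $t=0$. The initial data on any compact set are independent of $R$ for large $R$, so Schauder theory gives local estimates of all orders.

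A subsequence therefore converges locally smoothly to the required solution, and $v\leq\Lambda w$. If $w_0\leq\Lambda$, then $\Lambda^{-1}\leq w\leq\Lambda$ and $v\leq\Lambda^2$. Proposition \ref{prop:local}, on cylinders of radius $\sqrt t$, gives \eqref{eq:decay}.

\medskip\noindent
\emph{Step 3: convergence.} Suppose also that $U(x,0)\to U_\infty$. The operator $\cP$ is now uniformly parabolic. Hence
\[\Gamma=(1+t)^{-\gamma}\exp\big(-\lambda|x|^2/(1+t)\big)\]
is a supersolution, if we choose first $\lambda>0$ and then $\gamma>0$ small. Given $\e>0$, there is a constant $C_\e$ such that
\[f_j(U)-f_j(U_\infty)\leq\e+C_\e\Gamma\]
at $t=0$, for every $j$. The left-hand sides are bounded subsolutions, so these inequalities persist. Lemma \ref{lem:sep}(b) gives $\kappa|U-U_\infty|\leq\e+C_\e(1+t)^{-\gamma}$, which proves the last claim.
\end{proof}

\section{Dirichlet boundary conditions}\label{s:Dirichlet}

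We first record a consequence of acausality. Given distinct $x,x'\in\overline\Omega$, cut the segment between them at its first and last points on $\partial\Omega$, if there are any. This shows that $|u_0(x)-u_0(x')|<|x-x'|$. Since $Du_0\in\cB$ on $\overline\Omega$, compactness gives $\delta\in(0,1)$ such that
\begin{equation}\label{eq:acausal}
|u_0(x)-u_0(x')|\leq(1-\delta)|x-x'|\quad\text{for all }x,x'\in\overline\Omega .
\end{equation}

\subsection{$C^1$ estimates}
We use rotationally symmetric barriers, following the idea of Bartnik--Simon \cite{BartnikSimon}, Li \cite{YangLi} and Lambert--Lotay \cite{LL}. Since they are stationary, they do not depend on the speed $w^{-2}$.

\begin{lemma}\label{lem:barrier}
There is $\lambda<1$, depending only on $\Omega$, $\delta$ and $|u_0|_{C^2}$, such that $\|Du\|\leq\lambda$ on $\partial\Omega$ for as long as the solution exists.
\end{lemma}

\begin{proof}
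Fix $x_0\in\partial\Omega$ with inward unit normal $\nu$, and fix a unit vector $\theta\in\R^m$. Let $a=D(u_0\cdot\theta)(x_0)$, so that $|a|\leq1-\delta$.

\medskip\noindent
\emph{Step 1: attaching a barrier.} Let $f(r)=\sqrt{r^2-\e r^8}$, where $\e>0$ is so small that $s=\e r^6\leq\frac18$ for $r\leq\operatorname{diam}\Omega+1$. On this range $f'=(1-4s)/\sqrt{1-s}$, and so
\[0<1-(f')^2\leq7s .\]
Take $\rho\in(0,1)$ small enough that $\lambda:=f'(\rho)>1-\delta$. There are then a unit vector $n$ and a number $\tau\in(0,2)$ with $\lambda n=a+\tau\nu$. Writing $a^\top$ for the tangential part of $a$, we have $\lambda\,n\cdot\nu=(\lambda^2-|a^\top|^2)^{1/2}$. Define
\[x_*=x_0-\rho n,\qquad\eta=u_0(x_0)-f(\rho)\theta,\qquad r=|x-x_*|,\]
and
\[F=f(r)^2-|u-\eta|^2 .\]
Put $h=x-x_0$. Taylor's theorem and \eqref{eq:acausal} give
\[F(x,0)\geq\delta|h|^2+2f(\rho)\,\tau\,\nu\cdot h-C(\rho+\e)|h|^2 .\]
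On $\overline\Omega$ we have $\nu\cdot h\geq-C|h|^2$. So if $\rho$ and $\e$ are small, then $F(x,0)\geq\frac\delta2|h|^2$. In particular $x_*\notin\overline\Omega$, since $F\leq0$ where $r=0$.

\medskip\noindent
\emph{Step 2: the barrier is preserved.} The boundary values of $F$ do not change. If $F$ became negative, then for every small $\e'>0$ there would be a first time at which $\min F=-\e'$, attained at an interior point. There $\cP F\leq0$. Also $DF=0$, which says that
\[D(u\cdot\theta')=\lambda'Dr,\qquad\text{where }\theta'=\frac{u-\eta}{|u-\eta|},\quad\lambda'=\frac{ff'}{\sqrt{f^2+\e'}} .\]
Hence $g\leq I-(\lambda')^2Dr\otimes Dr$, and so $g^{ij}D_irD_jr\geq(1-(\lambda')^2)^{-1}$.

Now $F=\ip{X-P}{X-P}-\e r^8$, where $P=(x_*,\eta)$, and $D^2r^8\geq56r^6Dr\otimes Dr$. By \eqref{eq:C0},
\[\cP F\geq-6+\frac{56s}{1-(\lambda')^2}.\]
As $\e'\to0$ we have $\lambda'-f'\to0$ uniformly, because $r$ is bounded below on $\overline\Omega$. The right-hand side therefore exceeds $1$ for small $\e'$. This is a contradiction, so $F\geq0$.

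\medskip\noindent
\emph{Step 3: conclusion.} Since $F(x_0,t)=0$, we have $D_\nu F(x_0,t)\geq0$. This reads
\[D_\nu(u\cdot\theta)\leq(\lambda^2-|a^\top|^2)^{1/2}.\]
The same holds with $-\theta$ in place of $\theta$. The tangential gradient of $u\cdot\theta$ at $x_0$ remains $a^\top$, so $|D(u\cdot\theta)|\leq\lambda$ there.
\end{proof}

\subsection{$C^{1+\alpha}$ estimates and long-time existence}
Suppose first that the data satisfy the compatibility conditions of Lemma \ref{lem:short}. By Lemma \ref{lem:barrier} and Corollary \ref{cor:max}, $U$ stays in a fixed compact subset of $\cB\times(0,\infty)$.

Extend $u-u_0$ by zero for $t<0$. It is bounded, since its gradient is bounded and it vanishes on $\partial\Omega$. Also $\cP(u-u_0)$ is bounded in terms of $|u_0|_{C^2}$. By (L3), $Du$ is H\"older continuous along $\partial\Omega$. Since $w=w_0$ there, $U$ is H\"older continuous on the whole parabolic boundary.

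Lemma \ref{lem:bdry} and Proposition \ref{prop:local} now give a H\"older estimate for $U$ which is uniform in time. So the solution exists for all time, by Lemma \ref{lem:short}. Schauder theory gives uniform estimates of all orders on $\overline\Omega\times[t_0,\infty)$ for each $t_0>0$.

These estimates depend on the data only through $\delta$, $\min w_0$ and the $C^2$ norms. For general data, let $d$ be the distance to $\partial\Omega$. Let $\zeta$ be a cutoff function equal to $1$ near $0$, and replace $u_0$ by
\[u_0-\frac{d^2}2\,\zeta(d/\e)\,\frac{g^{ij}D_{ij}u_0}{g^{ij}D_id\,D_jd} .\]
Modify $w_0$ in the same way. The new data have the same boundary values and are compatible. As $\e\to0$ they are bounded in $C^2$ and converge in $C^1$. A subsequence of the corresponding solutions converges to the solution claimed in Theorem \ref{thm:Dirichlet}.

\subsection{Convergence}
The volume of the graph is at most $|\Omega|$, and
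\[\frac d{dt}\int\vol_g=\int w^{-2}\|H\|^2\vol_g .\]
With the uniform estimates, this shows that $H\to0$ smoothly. So every sequence of times tending to infinity has a subsequence along which $u$ converges smoothly to a maximal graph.

The uniqueness of this graph is due to Li \cite{YangLi}, and we recall the short argument. Let $X$ and $X'$ be points on two such graphs. If either lies on the boundary, then $\ip{X-X'}{X-X'}\geq0$, by the argument for \eqref{eq:acausal}. Suppose that this quantity is negative for some pair. For small $\e>0$, the function
\[\ip{X-X'}{X-X'}-\e\ip XX\]
then has a minimum at a pair of interior points. Choose orthonormal tangent frames there with $\ip{e_i}{e_j'}=\delta_{ij}\cosh\vartheta_i$. Since both graphs are maximal, the trace of the Hessian over the directions $(e_i,e_i')$ is
\[4\sum_i(1-\cosh\vartheta_i)-6\e<0 ,\]
which is impossible. So $\ip{X-X'}{X-X'}\geq0$ for all pairs. Taking two points over the same $x$ shows that the graphs coincide.

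Thus $u\to u_\infty$ smoothly. Let $w_\infty$ be the harmonic function on the limit with boundary values $w_0$. Then $\cP(w-w_\infty)\to0$ uniformly. Choose $R$ with $R^2-|x|^2\geq1$ on $\Omega$, and note that $\cP(R^2-|x|^2)\geq6$. For a fixed small $\gamma>0$, any $\e>0$ and large $t_0$, the maximum principle gives
\[|w-w_\infty|\leq\big(\e+Ce^{-\gamma(t-t_0)}\big)(R^2-|x|^2)\quad\text{for }t\geq t_0 .\]
So $w\to w_\infty$ uniformly, and hence smoothly. This completes the proof of Theorem \ref{thm:Dirichlet}.\qed

\appendix
\section{The Laplacian flow of semi-flat structures}\label{app}

Let $\varphi$ be semi-flat. Since $B$ is simply connected, we may trivialise $Z$ so that the horizontal leaves are the slices $B\times\{y\}$. Then $\varphi$ is the sum of a volume form on $B$ and a 1-form on $B$ with values in $\R^{3,3}$. That 1-form is closed, so it equals $dX$. Positivity of $\varphi$ means that $X$ is spacelike and that the volume form has the appropriate sign \cite{Baraglia,Donaldson}. This gives \eqref{eq:phi}.

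Let $e_i$ be an oriented orthonormal frame for $g$, with dual coframe $e^i$. Put $\hat e^i=we^i$ and $\omega_i=w^{-1}dX(e_i)$. Then
\[\varphi=-\hat e^1\wedge\hat e^2\wedge\hat e^3+\hat e^i\wedge\omega_i,\qquad\omega_i\wedge\omega_j=2\delta_{ij}w^{-2}dy .\]
This is the standard form of a $\GG_2$-structure. Its metric is therefore
\begin{equation}\label{eq:metric}
g_\varphi=w^2g+w^{-1}G ,
\end{equation}
where $G$ is the flat metric of unit volume whose self-dual forms are the tangent vectors of $X$. The map from spacelike 3-planes to such metrics $G$ is a diffeomorphism.

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Let $*$ and $\Delta$ refer to $g$, and let $\hat*$ and $\hat\Delta$ refer to $w^2g$. On 1-forms $\hat*=w*$, and
\[\hat\Delta X=w^{-2}H+dX(Y).\]
We orient $Z$ by $\vol_g\wedge dy$; the codifferential does not depend on this choice. Then $*_\varphi\varphi=-w^{-2}dy+\hat*\,dX$, and so
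\[d*_\varphi\varphi=2\,d\log w\wedge(w^{-2}dy)+w^3\vol_g\wedge\hat\Delta X .\]
On a fibre, tangent vectors of $X$ are self-dual and normal vectors are anti-self-dual. Hence
\begin{equation}\label{eq:torsion}
d^*_\varphi\varphi=-*_\varphi d*_\varphi\varphi=w^{-2}H-dX(Y)-2*dw .
\end{equation}
This vanishes exactly when $H=0$ and $dw=0$.

Next, $\iota_Y\varphi=dX(Y)-*dw$. Adding this to \eqref{eq:torsion} and applying $d$, we get
\[\Delta_\varphi\varphi+\cL_Y\varphi=d(w^{-2}H)-3(\Delta w)\vol_g .\]
If $dX/dt=w^{-2}H$, then $\frac d{dt}\vol_g=w^{-2}\|H\|^2\vol_g$. Therefore
\[\frac{d\varphi}{dt}=d(w^{-2}H)-\Big(3w^2\frac{dw}{dt}+w\|H\|^2\Big)\vol_g .\]
The two expressions agree precisely when the second equation of \eqref{eq:flow} holds.
\end{proof}

The calculation can also be read backwards. For a semi-flat solution of the Laplacian flow, normalising the additive constant in $X$ gives a solution of \eqref{eq:flow} up to reparametrisation.

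\begin{proof}[Proof of Theorem \ref{thm:G2}]
For a solution of \eqref{eq:graph}, the velocity of the graph parametrisation is $w^{-2}H+dX(T)$ for some vector field $T$. So
\[\partial_t\varphi=\Delta_\varphi\varphi+\cL_\xi\varphi,\qquad\xi=Y+T .\]
When $U$ stays in a compact set, $|\xi|\leq C|DU|$.

(a) By \eqref{eq:metric}, having bounded fibres means that $v$, $w$ and $w^{-1}$ are bounded. Hence $g$ is complete. The projection of $X$ to $\R^3$ is a local diffeomorphism which does not decrease lengths, so it is a diffeomorphism. Thus $X$ is an entire graph, and Theorem \ref{thm:entire} applies.

The field $\xi$ is smooth up to $t=0$, and $|\xi|\leq Ct^{-1/2}$ by \eqref{eq:decay}. So $-\xi$ integrates to diffeomorphisms of $\R^3$ for all $t\geq0$. Pulling back by them gives a solution of the Laplacian flow. The coefficients of \eqref{eq:metric} are smooth functions of $U$, and the metric is uniformly equivalent to the flat one. This gives completeness, and the curvature estimates follow from \eqref{eq:decay}.

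(b) As in (a), the solution consists of entire graphs. They solve \eqref{eq:graph} with $v$, $w$ and $w^{-1}$ bounded. By Theorem \ref{thm:ancient}, $U$ is constant, so \eqref{eq:metric} is flat.

(c) Apply Theorem \ref{thm:Dirichlet}. The pull-back of $\varphi_t$ to $\partial Z$ is $d(X|_{\partial\Omega})$, which is independent of $t$. Since $w_0$ is constant on $\partial\Omega$, the limit $w_\infty$ is constant. The limiting $\GG_2$-structure is therefore torsion-free, by Proposition \ref{prop:reduction}.
\end{proof}

\end{document}
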